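\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Mod}{mod}

\begin{document}

\title[Even singular integrals and tangent points]{Even singular integrals and tangent points of rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
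Let $D\subset\Rd$ be a bounded NTA domain and let $\RR$ be the matrix of second order Riesz transforms (the Beurling transform if $d=2$). We prove that, up to an $\mathcal H^{d-1}$-null set, the tangent points of $\partial D$ are exactly the points where the principal value $\RR\chi_D$ exists. Up to a set of zero harmonic measure, they are the points where the truncated integrals stay bounded. Thus the T(1) condition $\RR\chi_D\in L^\infty(D)$ forces harmonic measure to be rectifiable. On the other hand, it allows the dimension of $\partial D$ to be arbitrarily close to $d$. Both conclusions have analogues for bilipschitz solutions of the Beltrami equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic definitions}

\subsubsection{Second order Riesz transforms}
Let $d\ge2$ and $n=d-1$. By an even Calder\'on--Zygmund operator we mean a principal value convolution $T$ with a kernel $\Omega(x)|x|^{-d}$, where $\Omega$ is even, homogeneous of degree $0$, smooth, and has mean zero on the sphere. Its restriction to a domain $D$ is $T_Df=\chi_DT(\chi_Df)$.

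Let $\Gamma$ be the Newtonian kernel, $\Delta\Gamma=\delta_0$. The basic example is the matrix operator $\RR$ with kernel and truncations
\[
K(x)=\nabla^2\Gamma(x)=c_d\,\frac{|x|^2I-d\,x\otimes x}{|x|^{d+2}},\qquad
\RR_rf(x)=\int_{|x-y|>r}K(x-y)f(y)\,dy .
\]
For $d=2$, the entries of $K$ are multiples of the real and imaginary parts of the Beurling kernel $-1/(\pi z^2)$. If $u=\Gamma*\chi_D$, then $\RR_D1=\nabla^2u-I/d$ in $D$.

\subsubsection{NTA domains}
\begin{df}[cf.\ \cite{JK}]
A nonempty domain $D\subsetneq\Rd$ is called NTA if the following holds for some $\Lambda>1$.

1. For $x\in\partial D$ and $0<r<\diam D$, both $B(x,r)\cap D$ and $B(x,r)\setminus\ov D$ contain a ball of radius $r/\Lambda$ (the corkscrew condition).

2. Any $X,Y\in D$ are joined in $D$ by a curve of length at most $\Lambda|X-Y|$ whose points $Z$ satisfy $\Lambda\dist(Z,\partial D)\ge\min\{|Z-X|,|Z-Y|\}$.
\end{df}

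Lipschitz domains are NTA. So are the images of balls under quasiconformal maps of $\Rd$, in particular, the quasidisks. The Hausdorff measure $\Hn$ need not be $\sigma$-finite on $\partial D$. We write $\om$ for the harmonic measure of $D$ with a fixed pole. Nontangential approach to $x\in\partial D$ refers to the regions $\{X\in D:|X-x|<a\dist(X,\partial D)\}$, $a>1$.

\subsubsection{Tangent points}
\begin{df}
Let $x\in\partial D$, $r>0$ and $|\nu|=1$. The pair $(x,r)$ is $\ep$-flat with normal $\nu$ if, for $|y|<1/\ep$,
\[
y\cdot\nu>\ep\ \Rightarrow\ x+ry\in D,\qquad y\cdot\nu<-\ep\ \Rightarrow\ x+ry\notin\ov D .
\]
We call $x$ a tangent point, and write $x\in\Tan D$, if there is $\nu$ such that, for every $\ep>0$, the pair $(x,r)$ is $\ep$-flat with normal $\nu$ for all small $r$.
\end{df}

For an NTA domain, this just says that $\partial D$ has a tangent plane at $x$.

\subsection{T(1) conditions and regularity of the boundary}
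Vasin and Doubtsov \cite{VD} showed that the boundedness of $T_D$ on a Zygmund space over a Lipschitz domain is decided by the functions $T_DP$, where $P$ is a polynomial. Their model was the T(P) theorem of Prats and Tolsa \cite{PT} for Sobolev spaces. This line of work goes back to the following result of Mateu, Orobitg and Verdera.

\begin{thm}[\cite{MOV}]\label{tMOV}
Suppose that $D$ is bounded and $\partial D\in C^{1+\beta}$, $0<\beta<1$. Then $T_D$ is bounded on $\lip_\beta(D)$ for every even $T$. If $d=2$, $\mu\in\lip_\beta(D)$ and $\|\mu\|_\infty<1$, then the quasiconformal solutions $f:\Cbb\to\Cbb$ of
\begin{equation}\label{eBel}
\ov\partial f=\mu\chi_D\,\partial f
\end{equation}
are bilipschitz.
\end{thm}

Li and Vogelius \cite{LV} proved related gradient bounds for composite conductors.

The testing conditions involve nothing but the domain, so one wants to know what they say about its shape. Cruz and Tolsa \cite{CT} and Tolsa \cite{T13} answered this for the condition $\RR_D1\in W^{s,p}(D)$, $1/p<s\le1$, in terms of Besov regularity of the normal. They work in the plane, and the converse direction \cite{T13} assumes a Lipschitz boundary with small constant. The characterizations of smooth domains in \cite{MMV,MMMM,TW}, by boundary Riesz transforms or by Carleson's coefficients, start from an Ahlfors regular boundary.

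Here we assume no smoothness of $\RR_D1$ and no bound on the size of $\partial D$, and we ask whether $\RR\chi_D$ detects tangent planes. For odd kernels and surface measure, the corresponding question has the following answer, which completed earlier work of Mattila and Preiss \cite{MP}.

\begin{thm}[Tolsa \cite{T08}]\label{tT}
A Borel set $F\subset\Rd$ with $\Hn(F)<\infty$ is $n$-rectifiable if and only if the principal value of $\int_F(x-y)|x-y|^{-n-1}\,d\Hn(y)$ exists for $\Hn$-a.e.\ $x\in F$.
\end{thm}

\subsection{Main theorems}
\begin{thm}\label{t1}
Let $D\subset\Rd$ be a bounded NTA domain. Consider the following properties of a point $x\in\partial D$:
\begin{enumerate}
\item[(i)] $x$ is a tangent point;
\item[(ii)] the finite limit $\lim_{r\to0}\RR_r\chi_D(x)$ exists;
\item[(iii)] $\RR_D1$ has a finite nontangential limit at $x$;
\item[(iv)] $\sup_{r>0}|\RR_r\chi_D(x)|<\infty$.
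\end{enumerate}
Properties {\rm(i)--(iii)} are equivalent for $\mathcal H^{d-1}$-a.e.\ $x\in\partial D$. All four properties are equivalent for $\om$-a.e.\ $x\in\partial D$.
\end{thm}

A measure is called rectifiable if it is absolutely continuous with respect to $\Hn$ and is carried by countably many Lipschitz graphs.

\begin{cor}\label{c1}
If $D$ is a bounded NTA domain and $\RR_D1\in L^\infty(D)$, then $\om$ is rectifiable. In particular, this is so whenever $\RR_D$ preserves some space of bounded functions that contains the constants.
\end{cor}

The method also gives converse results to the gradient bounds of \cite{MOV,LV}.

\begin{thm}\label{t2}
{\rm(a)} Let $D\subset\Cbb$ be a bounded quasidisk, $\mu\in\lip_\beta(D)$, $\|\mu\|_\infty<1$, and let $f:\Cbb\to\Cbb$ be a quasiconformal solution of \eqref{eBel}. With respect to the harmonic measure of $\Cbb\setminus\ov D$, almost every $x\in\partial D$ at which $\mu(x)\ne0$ and $f'$ is nontangentially bounded from outside is a tangent point.

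{\rm(b)} Let $D\subset\Rd$ be a bounded NTA domain, $\kappa>-1$, $\kappa\neq0$. Suppose that $\Psi$ is a bilipschitz map from a neighborhood of $\ov D$ into $\Rd$ whose coordinates are weak solutions of $\operatorname{div}((1+\kappa\chi_D)\nabla\Psi_j)=0$. Then $\om$ is rectifiable.
\end{thm}

Harmonic measure cannot be replaced by $\Hn$ in the last assertion of Theorem~\ref{t1} or in Theorem~\ref{t2}(a). Indeed, $\dim\Tan D\le d-1$, while the following holds.

\begin{thm}\label{t3}
Let $\ep>0$.

{\rm(a)} For every $d\ge2$, there is a bounded NTA domain $D\subset\Rd$ such that $\sup_{x,r}|\RR_r\chi_D(x)|<\infty$ and $\dim\partial D>d-\ep$.

{\rm(b)} For every $k\in\Cbb$, $0<|k|<1$, there is a bounded quasidisk $D$ with $\dim\partial D>2-\ep$ such that the quasiconformal solutions $f:\Cbb\to\Cbb$ of $\ov\partial f=k\chi_D\partial f$ are bilipschitz.
\end{thm}

\begin{rem}
Let $d=2$ and suppose that $D\cap\partial B(x,r)$ is an arc of angle $\pi+\epsilon(r)$ with midpoint in the direction $\theta(r)$. Then (ii) is the conditional convergence of $\int_0e^{-2i\theta(r)}\sin\epsilon(r)\,dr/r$. So Theorem~\ref{t1} is a principal value counterpart of Carleson's $\epsilon^2$ conjecture, proved by Jaye, Tolsa and Villa \cite{JTV} (see \cite{FTV} for $d\ge3$), which describes tangent points by $\int_0\epsilon(r)^2\,dr/r<\infty$.
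\end{rem}

\begin{rem}
The equivalence of (i) and (iv) resembles McMillan's theorem \cite{Mc}, with $\RR_D1$ in the role of the logarithm of the derivative of a Riemann map. Nonrectifiable quasicircles with rectifiable harmonic measure are known from that theory; see Bishop and Jones \cite{BJ}.
\end{rem}

\begin{rem}
By Theorem~\ref{t1} and Lemma~\ref{lcone}, the existence of the principal value $\RR\chi_D$ on a subset of $\partial D$ implies that of $T\chi_D$ at $\Hn$-a.e.\ point of the subset, for every even $T$.
\end{rem}

\subsection{Notation and organization of the paper}
Section 2 contains two characterizations of half-spaces and lemmas on exceptional sets. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 3, 4 and 5.

We write $y=(y',y_d)$ with $y'\in\mathbb R^n$, and $E_{x,r}=(E-x)/r$. The relation $a\lesssim b$ stands for $a\le Cb$ with a constant independent of the points and scales involved, and $a\approx b$ stands for $a\lesssim b\lesssim a$. The numbers $1,\frac12,\frac14,\dots$ are called dyadic.

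\section{Auxiliary results}

\subsection{Blow-ups and potentials}
Let $G$ be NTA, $r_j\to0$ and $\dist(x_j,\partial G)\le r_j$. Along a subsequence, the signed distance functions of $G_{x_j,r_j}$ converge locally uniformly. Corkscrew balls and connecting curves pass to the limit, so the limit is the signed distance function of an unbounded NTA domain $E$ (cf.\ \cite{KT}). We then write $G_{x_j,r_j}\to E$. The set $\partial E$ is porous, hence it has zero volume and the characteristic functions converge a.e. Note also that $E$ consists exactly of the points near which $\chi_E=1$ a.e.

For $|z|>1$, let $\Gamma_2(\cdot,z)$ be the second order Taylor polynomial of $\Gamma(\cdot-z)$ at the origin. Put $\Gamma_2(\cdot,z)=0$ for $|z|\le1$. For a measurable set $E$, define
\[
U_E(y)=\int_E\bigl(\Gamma(y-z)-\Gamma_2(y,z)\bigr)\,dz .
\]
Then $\Delta U_E=\chi_E$. Splitting the integral at $|z|=2|y|+2$, we get
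\begin{equation}\label{egrow}
|U_E(y)|+(1+|y|)|\nabla U_E(y)|\lesssim(1+|y|)^2\log(2+|y|)
\end{equation}
uniformly in $E$. If $E_j\to E$, then $U_{E_j}\to U_E$ in $C^1_{loc}(\Rd)$ and in $C^2_{loc}(\Rd\setminus\partial E)$, by dominated convergence and interior estimates. For $u=\Gamma*\chi_D$, a change of variables gives
\begin{equation}\label{eid}
\nabla^2u(x+ry)=\RR_r\chi_D(x)+\nabla^2U_{D_{x,r}}(y).
\end{equation}

\begin{lem}\label{lpot}
Let $D$ be a bounded NTA domain.

{\rm(a)} Property {\rm(iv)} holds at $x$ if and only if $\nabla^2u$ is nontangentially bounded at $x$.

{\rm(b)} Let $x_j\in\partial D$ and $D_{x_j,r_j}\to\{y\cdot\nu>0\}$. Then, for each $\ep>0$, the pairs $(x_j,r_j)$ are eventually $\ep$-flat with normal $\nu$, and
\[
\nabla^2u(x_j+r_jy)-\RR_{r_j}\chi_D(x_j)\to\frac I{2d}\pm\frac12\,\nu\otimes\nu
\]
locally uniformly in $\{\pm y\cdot\nu>0\}$.
\end{lem}
\begin{proof}
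By \eqref{egrow} and interior estimates, $|\nabla^2U_E(y)|\le C(c)$ if $|y|\le1$ and $B(y,c)\subset E$. So (a) follows from \eqref{eid} and the corkscrew condition.

Let $H=\{y\cdot\nu>0\}$. By Liouville's theorem, $U_H-\frac12(y\cdot\nu)_+^2$ is a quadratic polynomial. Thus $\nabla^2U_H-\chi_H\,\nu\otimes\nu$ is constant. By Newton's theorem, the mean of the distribution $\nabla^2\Gamma(\cdot-z)$ over the unit ball $B$ equals $K(z)$ for $|z|>1$ and $I/(d|B|)$ for $|z|<1$. Hence the mean of $\nabla^2U_H$ over $B$ is $I/(2d)$. This determines the constant, and (b) follows from \eqref{eid}.
\end{proof}

\subsection{Two characterizations of half-spaces}
We use the following case of a theorem of Caffarelli, Karp and Shahgholian \cite[Theorem II]{CKS}. Let $\Omega\subset\Rd$ be open, $0\in\partial\Omega$, $\Delta v=\chi_\Omega$, $v=|\nabla v|=0$ off $\Omega$, and $|v(y)|\lesssim1+|y|^2$. If $B(0,R)\setminus\Omega$ contains a ball of radius $cR$ for all large $R$, then $v=\frac12(y\cdot e)_+^2$ for a unit vector $e$.

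\begin{lem}\label{lrig1}
Let $E$ be an unbounded NTA domain, $0\in\partial E$. If $\nabla^2U_E$ is constant in $E$, then $E$ is a half-space.
\end{lem}
\begin{proof}
Since $E$ is connected, $U_E$ coincides in $E$ with a quadratic polynomial $Q$. The function $v=Q-U_E$ vanishes on $\ov E$ together with its gradient, and $\Delta v=1-\chi_E$. By Liouville's theorem, $R^{-2}v(Ry)+U_{E/R}(y)$ is a polynomial of degree at most two. By \eqref{egrow} and the corkscrew condition, it is bounded, uniformly in $R$, on a ball of radius $1/\Lambda$ inside $B(0,1)$. So it is uniformly bounded on $B(0,1)$. Therefore $|v(y)|\lesssim1+|y|^2$, and the quoted theorem applies.
\end{proof}

Let $Z(E)$ be the set of all $x\in\Rd$ such that
\[
\int_{E\cap\{r<|y-x|<s\}}K(x-y)\,dy=0\quad\text{for all }0<r<s.
\]
If $E_j\to E$, $x_j\in Z(E_j)$ and $x_j\to x$, then $x\in Z(E)$. In the next proof, the idea of producing an analytic hypersurface by Gaussian smoothing is taken from \cite{JTV}.

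\begin{pr}\label{prig2}
Let $E$ be an unbounded NTA domain. If $\Hn(Z(E)\cap\partial E)>0$, then $E$ is a half-space.
\end{pr}
\begin{proof}
Let $g(x,t)$ be the traceless part of the Hessian of $e^{t\Delta}\chi_E$. It is caloric, and real analytic in $x\in\Rd$. In polar coordinates,
\[
g(x,t)=c(t)\int_0^\infty r^{d+1}e^{-r^2/4t}\int_{|\theta|=1}\chi_E(x+r\theta)K(\theta)\,d\theta\,dr,\qquad c(t)\neq0.
\]
By uniqueness for the Laplace transform, $x\in Z(E)$ if and only if $g(x,t)=0$ for all $t>0$.

\emph{Step 1. If $E$ is any unbounded NTA domain and $Z(E)$ contains a hyperplane $\Pi$, then $E$ is a half-space bounded by $\Pi$.}

Let $\Pi=\{x_d=0\}$. On $\Pi$ we have $\partial_d^{2k}g=(\partial_t-\Delta_{x'})^kg=0$ for all $k$, so $g$ is odd in $x_d$. Letting $t\to0$, we see that the distributions $\partial_j\partial_k\chi_E$, $j\ne k$, and $(\partial_j^2-\partial_d^2)\chi_E$ are odd in $x_d$. Write $\chi_E=p+q$, where $p$ is even and $q$ is odd in $x_d$. Comparing parities, we obtain
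\[
\partial_j\partial_dq=0,\qquad(\partial_j^2-\partial_d^2)p=0,\qquad\partial_j\partial_kp=0\qquad(j,k<d,\ j\neq k).
\]
The distribution $\partial_jq$ is odd in $x_d$ and independent of $x_d$, so it vanishes. Thus $q=q(x_d)$. Almost everywhere, $p=\frac12$ where $q\ne0$, and $p\in\{0,1\}$ where $q=0$.

We claim that $p$ is constant. For $d\ge3$, the symbols of the equations for $p$ have no common real zero except the origin, so $p$ is a bounded polynomial. For $d=2$, d'Alembert's formula and evenness give $p=b(x_1+x_2)+b(x_1-x_2)$ with $b\in L^\infty$. Hence $\int_0^1|2p-1|\,dx_1$ is continuous in $x_2$. It takes only the values $0$ and $1$, so either $p\equiv\frac12$ or $q\equiv0$. In the second case, $b(s)+b(s')\in\{0,1\}$ for a.e.\ $(s,s')$. Two distinct essential values of $b$ would give three distinct sums, so $b$ is constant. The claim follows.

Since $\chi_E$ is not constant, $q\not\equiv0$ and $p=\frac12$. Since $E$ is connected, $E=\mathbb R^n\times J$ for an interval $J$, and $\chi_J(s)+\chi_J(-s)=1$ a.e. Thus $J$ is a half-line with endpoint $0$.

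\emph{Step 2. The set $Z(E)$ contains an analytic hypersurface $\Sigma$ that meets $\partial E$.}

A bounded function whose Hessian has zero traceless part is constant, by the Fourier transform. So some entry $g_0$ of $g(\cdot,1)$ is not identically zero. Each zero of $g_0$ lies in one of the sets $\{\partial^\gamma g_0=0,\ \nabla\partial^\gamma g_0\ne0\}$. Hence $Z(E)$ is covered by countably many connected embedded analytic hypersurfaces. One of them, $\Sigma$, meets $Z(E)\cap\partial E$ in a set of positive measure. By analyticity, each $g(\cdot,t)$ vanishes on $\Sigma$.

\emph{Step 3. Near a point $a\in\Sigma\cap\partial E$, we have $\partial E=\Sigma$.}

Otherwise there are points $y_j\to a$ lying in exactly one of these two sets. Let $r_j>0$ be the distance from $y_j$ to the other one. Along a subsequence, $E_{y_j,r_j}\to E'$, and $\Sigma_{y_j,r_j}$ converges to a hyperplane $\Pi\subset Z(E')$. One of the sets $\partial E'$, $\Pi$ contains the origin, and the other is at distance $1$ from it. This contradicts Step 1.

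\emph{Step 4.} By Step 3 and the corkscrew condition, $E$ is one side of $\Sigma$ near $a$. Take $x\in\Sigma$ close to $a$, and choose coordinates centered at $x$ in which $E$ is locally given by $y_d>Q(y')+O(|y'|^3)$ with a quadratic form $Q$. The harmonic form $P(y)=Q(y')-\frac12(\Delta Q)y_d^2$ has zero integral over hemispheres. Since $x\in Z(E)$, for small $r$ we get
\[
0=\int_{|\theta|=1}\chi_E(r\theta)P(\theta)\,d\theta=-r\int_{|\theta'|=1}Q(\theta')^2\,d\theta'+O(r^2).
\]
Thus $Q=0$, and $\Sigma$ is a piece of a hyperplane near $a$. By analyticity, the whole hyperplane lies in $Z(E)$. It remains to apply Step 1.
\end{proof}

\subsection{Cone points}
Call $x\in\partial D$ a cone point if, for some $e$, the pair $(x,s)$ is $\frac1{10}$-flat with normal $e$ for all small $s$. The following lemma combines classical facts.

\begin{lem}\label{lcone}
The set of cone points of a bounded domain $D$ is covered by countably many Lipschitz graphs. If $T$ is even, then $\Hn$-a.e.\ cone point is a tangent point at which the principal value $T\chi_D$ exists.
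\end{lem}
\begin{proof}
The cone points are covered by countably many compact sets $F\subset\partial D$ of the following kind. After a rotation, there is $\rho>4\diam F$ such that, for $x\in F$, the cones $\{y\in B(x,\rho):\pm(y_d-x_d)>|y'-x'|\}$ lie in $D$ and outside $\ov D$, respectively. Such a set lies on the graph of a $1$-Lipschitz function $L$. Let $F'$ be its projection and $G=\{y_d>L(y')\}$. Near $F$, the points above the layer
\[
|y_d-L(y')|\le2\dist(y',F')
\]
belong to $D$, and those below it lie outside $\ov D$. Hence $x\in F$ is a tangent point if $x'$ is a density point of $F'$ at which $L$ is differentiable. Moreover,
\[
\int_{(D\triangle G)\cap B(x,\rho/4)}\frac{dy}{|x-y|^d}\lesssim\int_{|y'-x'|<\rho}\frac{\dist(y',F')}{|x'-y'|^{n+1}}\,dy' .
\]
The last integral is finite for a.e.\ $x'\in F'$ by Marcinkiewicz's theorem \cite[Ch.\,I]{S}. So we may replace $D$ by $G$.

Let $\psi$ be the even solution of $\Delta_{S^n}\psi=\Omega$, extended with homogeneity $0$. The field $X=|y|^{2-d}\nabla\psi$ is odd, homogeneous of degree $-n$ and tangent to spheres, and $\operatorname{div}X=\Omega|y|^{-d}$. Therefore the integral of the kernel over $G\cap\{r<|y-x|<1\}$ equals the flux of $X(\cdot-x)$ through $\partial G\cap\{r<|y-x|<1\}$. On a Lipschitz graph, singular integrals of $L^2$ densities with smooth odd kernels, homogeneous of degree $-n$, have principal values a.e.\ (see, for example, \cite{Mas}). Hence this flux converges for a.e.\ $x$ as $r\to0$.
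\end{proof}

\subsection{Thin sets}
\begin{df}
A compact set $F\subset\partial D$ is thin if the following holds for every $x_0\in F$, every $\eta>0$ and all sufficiently small $R$. There are a unit vector $e$ and finitely many balls $B(x_i,r_i)$, $x_i\in\partial D$, covering $F\cap\ov B(x_0,R)$, such that $\sum r_i^n\le\eta R^n$ and $(x_i,s)$ is $\eta$-flat with normal $e$ for $r_i\le s\le R$.
\end{df}

Balls that miss $\ov B(x_0,R)$ are always discarded. If $h$ is a $C^1$ diffeomorphism of $\Rd$, then $h(F)$ is thin for $h(D)$. Indeed, $Dh$ is almost constant on $B(x_0,3R/\eta)$ for small $R$, and an invertible linear map changes $\eta$ and the radii by bounded factors.

We recall a standard fact (see \cite[Ch.\,6, 8]{Mat}). Every Borel set of positive $\Hn$ measure contains a compact set $F$ such that $\sigma=\Hn|_F$ is nonzero and
\begin{equation}\label{efrost}
\sigma(B(x,r))\le C_Fr^n\ \text{ for all }x,r;\qquad
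\limsup_{R\to0}\frac{\sigma(B(x,R))}{R^n}>0\ \text{ for $\sigma$-a.e.\ }x.
\end{equation}
Compact subsets of $F$ of positive measure inherit these properties.

\begin{lem}\label{lthin}
Let $D$ be a bounded NTA domain and let $F\subset\partial D$ be thin. Then $\Hn(F)=\om(F)=0$.
\end{lem}
\begin{proof}
The first equality follows from \eqref{efrost}. Suppose that $\om(F)>0$. Let $x_0\in F$ be a density point of $F$ for $\om$. Put $\Delta_R=\partial D\cap B(x_0,R)$ and $v(X)=\om^X(\Delta_R\setminus F)$. The change of pole formula \cite[Sec.\,4]{JK} gives
\begin{equation}\label{epole}
v(X)\approx\om(\Delta_R\setminus F)/\om(\Delta_R)\to0,\qquad R\to0,
\end{equation}
for $X\in D$ with $|X-x_0|\le3R$ and $\dist(X,\partial D)\ge R$. We contradict this by a sawtooth argument.

Fix a small $\eta=\eta(d)$ and take the cover from the definition. Normalize so that $x_0=0$, $R=1$, $e=e_d$. All $r_i$ are small, one of the balls contains $0$, and flatness gives
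\begin{equation}\label{eheight}
|x_{i,d}-x_{j,d}|\le\eta\max\{r_i,|x_i-x_j|\}.
\end{equation}
In particular, all $x_{i,d}$ are small. Put
\begin{equation}\label{eL}
L(y')=\min_i\bigl(x_{i,d}+r_i+|y'-x_i'|\bigr),
\end{equation}
and let $G=\{|y'|<1,\ L(y')<y_d<4\}$. The Lipschitz character of $G$ depends only on $d$. If $y\in G$ and $i$ realizes the minimum, then flatness at $x_i$ on the scale $\min\{1,|y-x_i|\}$ shows that $y\in D$. The same holds for $y\in\ov G$.

Let $Y$ consist of those $y'$, $|y'|<\frac1{10}$, for which $t_i:=|y'-x_i'|\ge4r_i$ for all $i$. It occupies at least half of this disk. For $y'\in Y$, let $t=t_j=\min_it_i$ and $z=(y',x_{j,d})$. The ball $B(z,t/2)$ lies in $B(0,1)$ and misses all the balls $B(x_i,r_i)$, so it misses $F$. Since $(x_j,t)$ is $\eta$-flat, the ball $B(z-te_d/4,t/8)$ lies outside $D$. Comparing $v$ with the harmonic function that equals $1$ on the boundary of this ball and $0$ on $\partial B(z,t/2)$, we get $v(z+te_d/4)\ge c(d)$.

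By \eqref{eheight}, $|x_{i,d}-x_{j,d}|\le3\eta t_i$ for all $i$. Hence $t/2\le L(y')-x_{j,d}\le2t$. Harnack's inequality along a vertical segment now gives $v(y',L(y'))\ge c(d)$ for all $y'\in Y$. By Dahlberg's theorem \cite{Da}, harmonic measure in $G$ is an $A_\infty$ weight with respect to surface measure. So the graph over $Y$ has harmonic measure at least $c(d)$ in $G$, seen from $3e_d$. Thus $v(3e_d)\ge c(d)$, contrary to \eqref{epole}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{Main auxiliary construction}
The results of Section 2 will give flatness, but the normals may still rotate from scale to scale. To control the rotation, we use a harmonic function whose gradient is close to $(\nu\cdot e)\nu$. When $\nu$ turns away from $e$ by an angle $\al$, this vector changes by about $\al$, while its component along $e$ changes only by about $\al^2$. The Rellich identity shows that this can happen only on a small set.

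Put $O=\{y:|y|<20,\ y_d>\frac1{10}\}$. In this subsection, the constants depend only on $d$.

\begin{lem}\label{lrel}
Suppose that finitely many points $x_i\in\ov B(0,1)$ and dyadic numbers $r_i$ satisfy
\begin{equation}\label{esep}
|x_i-x_j|\ge10(r_i+r_j),\qquad|x_{i,d}-x_{j,d}|\le\tfrac1{10}|x_i-x_j|\qquad(i\ne j).
\end{equation}
Then $\sum r_i^n\lesssim1$. Suppose further that, on each set $x_i+sO$ with dyadic $s\ge r_i$, a function $w$ is harmonic, $|\partial_dw|\le\delta$, and the oscillation of $\nabla w$ is at most $\delta$. If also $|\nabla w(8e_d)|\le\delta$, then
\[
\sum_ir_i^n\,|\nabla w(x_i+r_ie_d)|^2\lesssim\delta^2 .
\]
\end{lem}
\begin{proof}
We have $|x_i'-x_j'|\ge\frac9{10}|x_i-x_j|$. So the disks $B_i'=\{|y'-x_i'|\le r_i\}$ are disjoint, and $\sum r_i^n\lesssim1$. Define $L$ by \eqref{eL}. By \eqref{esep}, the minimum in \eqref{eL} is attained at $i$ when $y'\in B_i'$. Hence the graph of $L$ over $B_i'$ lies in $x_i+r_iO$.

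Let $G=\{|y'|\le3,\ L(y')\le y_d\le8\}$; here $-1\le L\le6$. Let $y\in G$ and let $i$ realize $L(y')$. Then $r_i\le|y-x_i|\le10$ and $y_d-x_{i,d}\ge|y-x_i|/\sqrt2$. Choose a dyadic $s\ge r_i$ with $s\le|y-x_i|\le10s$. Then $B(y,s/2)\subset x_i+sO$. Thus $w$ is harmonic near $G$, $|\partial_dw|\le\delta$ on $G$, and
\[
|\nabla^2w(y)|\lesssim\delta/s\lesssim\delta/(y_d-L(y')).
\]
The top face of $G$ lies in $x_1+O$, so $|\nabla w|\le2\delta$ there. Integrating downwards, we get $|\nabla w(y)|\lesssim\delta(1+|\log(y_d-L(y'))|)$. Therefore $\int_G|\nabla w|^2\lesssim\delta^2$.

The field $|\nabla w|^2e_d-2\,\partial_dw\,\nabla w$ is divergence free. Let $\zeta\ge0$ be a fixed smooth function supported in $\{|y'|<3,\,|y_d|<8\}$ and equal to $1$ on $\{|y'|\le2,\,|y_d|\le3\}$. Let $S$ be the graph of $L$ and $N$ its upward normal, so $N\cdot e_d\ge1/\sqrt2$. The divergence theorem gives
\[
\int_S\zeta\,\bigl(|\nabla w|^2\,e_d\cdot N-2\,\partial_dw\,\nabla w\cdot N\bigr)\,d\Hn\lesssim\int_G|\nabla w|^2\lesssim\delta^2 .
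\]
Since $2|\partial_dw||\nabla w|\le2\delta^2+\frac12|\nabla w|^2$, we obtain $\int_S\zeta|\nabla w|^2\,d\Hn\lesssim\delta^2$. On the part of $S$ over $B_i'$ we have $\zeta=1$, and $\nabla w$ is within $\delta$ of $\nabla w(x_i+r_ie_d)$. Summation over $i$ completes the proof.
\end{proof}

We combine this lemma with a stopping time argument. Stopping at large angles and at low densities follows L\'eger \cite{Le} and Tolsa \cite{T08}.

Let $\al>0$ be small, $\ep=\al^2$, and $O(\nu)=\{y:|y|<20,\ y\cdot\nu<-\frac1{20}\}$. Fix a unit vector $e$ and a function $w$ harmonic in $B(0,30)\setminus\ov D$. Call a pair $(x,s)$ \emph{good} if it is $\ep$-flat with a normal $\nu$ such that
\[
|\nabla w-(\nu\cdot e)\nu|\le\ep\quad\text{on }x+sO(\nu).
\]

\begin{lem}\label{lstop}
Let $0\in F\subset\partial D\cap\ov B(0,1)$. Suppose that $(x,1)$ is good for all $x\in F$, and that $(0,1)$ is good with normal $e$. Then $F=F_0\cup F_1\cup F_2$, where
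\begin{enumerate}
\item[(a)] for $x\in F_0$ and $0<s\le1$, the pair $(x,s)$ is $2\sqrt\al$-flat with normal $e$; in particular, $x$ is a cone point;
\item[(b)] $F_1$ is covered by balls $B(x_i,50r_i)$ such that $x_i\in F$, $r_i\le1$, the pairs $(x_i,r_i)$ are not good, and $\sum r_i^n\lesssim1$;
\item[(c)] $F_2$ is covered by balls $B(x_i,50r_i)$ such that $x_i\in F$, $\sum r_i^n\lesssim\al^2$, and $(x_i,s)$ is $2\sqrt\al$-flat with normal $e$ for $r_i\le s\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a normal $\nu(x,s)$ for each good pair. Flatness gives $|\nu(x,1)-e|\lesssim\ep$, and $|\nu(x,s)-\nu(x,2s)|\lesssim\ep$ when both pairs are good. For $x\in F$, let $r(x)$ be the largest dyadic $s$ such that either $(x,s)$ is not good, or it is good and $|\nu(x,s)-e|>\al$. Put $x$ in $F_1$ or $F_2$ accordingly. If there is no such $s$, put $r(x)=0$ and $x\in F_0$. Note that $r(x)\le\frac12$.

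If $s>0$ and $r(x)\le s\le1$, there is a dyadic $s'>r(x)$ with $s\le s'\le2s$. Since $(x,s')$ is $\ep$-flat and $|\nu(x,s')-e|\le\al$, the pair $(x,s)$ is $2\sqrt\al$-flat with normal $e$. This proves (a) and the last assertion in (c).

For $k=1,2$, the $5r$ covering lemma gives points $x_i\in F_k$ such that, with $r_i=r(x_i)$, the balls $B(x_i,10r_i)$ are disjoint and the balls $B(x_i,50r_i)$ cover $F_k$. Flatness at $x_i$ on the scale $|x_i-x_j|/2$ gives $|(x_i-x_j)\cdot e|\le\sqrt\al\,|x_i-x_j|$. So \eqref{esep} holds in coordinates where $e=-e_d$. Applying Lemma~\ref{lrel} to finite subfamilies, we obtain (b).

Let $k=2$ and $\widetilde w(y)=w(y)-e\cdot y$. For dyadic $s\ge r_i$, the pair $(x_i,s)$ is good and its normal satisfies $|\nu-e|\le2\al$. Hence $O\subset O(\nu)$, and on $x_i+sO$ we have
\[
|\nabla\widetilde w-((\nu\cdot e)\nu-e)|\le\ep,\qquad|\partial_d\widetilde w|\le1-(\nu\cdot e)^2+\ep\le5\al^2 .
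\]
Also $|\nabla\widetilde w(8e_d)|\le\ep$. Thus Lemma~\ref{lrel} applies to $\widetilde w$ with $\delta=5\al^2$. For $s=r_i$ we have $|\nu-e|>\al$, so $|(\nu\cdot e)\nu-e|\ge\al/2$ and $|\nabla\widetilde w(x_i+r_ie_d)|\ge\al/3$. Therefore $\al^2\sum r_i^n\lesssim\al^4$.
\end{proof}

We shall use Lemma~\ref{lstop} in balls $\ov B(x_0,R)$, replacing $D$ by $D_{x_0,R}$ and $w$ by $R^{-1}w(x_0+R\,\cdot)$.

\subsection{Proof of Theorem \ref{t1}: sufficiency of a tangent}\label{ssuf}
By Lemma~\ref{lcone}, (i) implies (ii) $\Hn$-a.e. By Lemma~\ref{lpot}(b), properties (i) and (ii) together imply (iii). Each of (ii) and (iii) implies (iv), the latter by Lemma~\ref{lpot}(a).

Next, $\om\ll\Hn$ on $\Tan D$. Otherwise, the theorems of Lusin and Egorov give a compact set $F\subset\Tan D$ with $\Hn(F)=0<\om(F)$, on which the normal is continuous and the flatness is uniform. Such a set is thin, contrary to Lemma~\ref{lthin}. Hence (i) implies the other three properties $\om$-a.e.\ as well.

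\subsection{Proof of Theorem \ref{t1}: necessity for principal values}
Suppose that (ii) holds and (i) fails on a set of positive $\Hn$ measure. Choose a compact subset $F$ satisfying \eqref{efrost}. By Egorov's theorem, we may assume that $\RR_r\chi_D$ converges uniformly on $F$. The limit $M$ is then continuous on $F$.

We claim that, given $\ep,\delta>0$, the following holds for all small $r$. If $x\in F$ and $\sigma(B(x,50r))\ge\delta r^n$, then $(x,r)$ is $\ep$-flat with a normal $\nu$ such that
\begin{equation}\label{eclaim}
\Bigl|\nabla^2u-M(x)-\frac I{2d}+\frac12\,\nu\otimes\nu\Bigr|\le\frac\ep4\quad\text{on }x+rO(\nu).
\end{equation}
Indeed, let $(x_j,r_j)$ be counterexamples with $r_j\to0$. We may assume that $D_{x_j,r_j}\to E$ and that the measures $r_j^{-n}\sigma(x_j+r_j\,\cdot)$ converge weakly. The limit measure is nonzero and satisfies the first bound in \eqref{efrost}, so its support has positive $\Hn$ measure. Each point of the support is a limit of points of $F_{x_j,r_j}$. Hence it lies on $\partial E$ and, by the uniform convergence, in $Z(E)$. By Proposition~\ref{prig2}, $E$ is a half-space. Lemma~\ref{lpot}(b) now gives a contradiction, and the claim is proved.

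Choose $x_0\in F$ and $\theta>0$ such that $\sigma(B(x_0,R))\ge\theta R^n$ for arbitrarily small $R$. Fix small $\al$ and $\delta<\theta$, put $\ep=\al^2$, and take such an $R$ sufficiently small. Let $e$ be the normal provided by the claim for $(x_0,R)$. The function
\[
w(y)=2e\cdot\Bigl(\bigl(M(x_0)+\tfrac I{2d}\bigr)y-\nabla u(y)\Bigr)
\]
is harmonic outside $\ov D$. By \eqref{eclaim} and the continuity of $M$, a pair $(x,r)$ with $x\in F\cap\ov B(x_0,R)$ and $r\le R$ is good whenever $\sigma(B(x,50r))\ge\delta r^n$. This includes all such pairs with $r=R$.

Apply Lemma~\ref{lstop} to $F\cap\ov B(x_0,R)$. Since $F$ contains no tangent points, $\sigma(F_0)=0$ by Lemma~\ref{lcone}. Consequently,
\[
\theta R^n\le\sigma(F_1)+\sigma(F_2)\le C(d)\,(\delta+C_F\al^2)R^n .
\]
This is impossible for small $\delta$ and $\al$. Hence (ii) implies (i) $\Hn$-a.e.

\subsection{Proof of Theorem \ref{t1}: necessity for nontangential limits}
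We prove a more general statement, which will also give Theorem~\ref{t2}.

\begin{pr}\label{pmain}
Let $D$ be a bounded NTA domain, $F\subset\partial D$ a Borel set, and $\mathcal N\supset F$ an open set. Let $V:\mathcal N\to\Rd$ be continuous, and harmonic in $\mathcal N\setminus\ov D$. Let $A$ and $J$ be Borel matrix functions on $F$, with $J$ invertible. Suppose that, for $x\in F$, every sequence $r_j\to0$ has a subsequence along which $D_{x,r_j}\to E$ and
\[
r_j^{-1}\bigl(V(x+r_jy)-V(x)\bigr)\to W(y)
\]
locally uniformly, where $W$ has polynomial growth and
\begin{equation}\label{eW}
W(y)=A(x)y\ \text{ in }E,\qquad\Delta W=-J(x)\nabla\chi_E\ \text{ in }\Rd .
\end{equation}
Then $m(F\setminus\Tan D)=0$ for every finite Borel measure $m$ that vanishes on thin sets. In particular, $F\setminus\Tan D$ is null for $\om$ and for $\Hn$.
\end{pr}
\begin{proof}
The map $P=W+J(x)\nabla U_E$ is harmonic and has polynomial growth, so it is a polynomial. By \eqref{egrow} and \eqref{eW}, for large $R$ we have $|P|\lesssim R\log R$ on a ball of radius $R/\Lambda$ in $E\cap B(0,R)$, and hence on $B(0,R)$. So $P$ is affine, and $\nabla^2U_E$ is constant in $E$. By Lemma~\ref{lrig1}, $E=\{y\cdot\nu>0\}$. Since $\nabla^2U_E-\chi_E\,\nu\otimes\nu$ is constant, $DW=A(x)+J(x)\,\nu\otimes\nu$ outside $\ov E$. There the rescaled maps are harmonic, so their derivatives converge too.

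Thus, for $x\in F$, $\ep>0$ and all small $r$, the pair $(x,r)$ is $\ep$-flat with a normal $\nu$ such that
\begin{equation}\label{eDV}
|DV-A(x)-J(x)\,\nu\otimes\nu|\le\ep\quad\text{on }x+rO(\nu).
\end{equation}
Suppose that $m(F\setminus\Tan D)>0$. By the theorems of Lusin and Egorov, there is a compact set $F^*\subset F\setminus\Tan D$ with $m(F^*)>0$, on which $A$ and $J$ are continuous and the last assertion holds uniformly. We show that $F^*$ is thin, which is a contradiction.

Let $x_0\in F^*$ and $\eta>0$. Take $\al$ small in terms of $\eta$, and then $R$ small. Let $e$ be the normal in \eqref{eDV} for $(x_0,R)$, and put
\[
w(y)=e\cdot J(x_0)^{-1}\bigl(V(y)-A(x_0)y\bigr).
\]
By \eqref{eDV}, used with a sufficiently small $\ep$, all pairs $(x,r)$ with $x\in F^*\cap\ov B(x_0,R)$ and $r\le R$ are good. So $F_1=\varnothing$ in Lemma~\ref{lstop}. By Lemma~\ref{lcone}, $\Hn(F_0)=0$. Hence $F_0$ can be covered by balls centered on $F_0$ with $\sum r_i^n$ arbitrarily small. Add the balls from Lemma~\ref{lstop}(c) and pass to a finite subcover. This is the cover required for thinness.

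The last assertion follows from Lemma~\ref{lthin}; for $\Hn$, first pass to a compact subset of finite positive measure.
\end{proof}

Let $F$ be the set where (iii) holds, let $A(x)$ be the nontangential limit of $\nabla^2u$, and put $V=\nabla u$. By \eqref{eid},
\[
r^{-1}\bigl(V(x+ry)-V(x)\bigr)=\RR_r\chi_D(x)\,y+\nabla U_{D_{x,r}}(y)-\nabla U_{D_{x,r}}(0).
\]
The matrices $\RR_r\chi_D(x)$ are bounded by Lemma~\ref{lpot}(a). So subsequential limits $W$ exist, have polynomial growth, and satisfy $\Delta W=\nabla\chi_E$. For $y\in E$, the points $x+r_jy$ tend to $x$ nontangentially, whence $DW=A(x)$ in $E$. Since $E$ is connected, $0\in\ov E$ and $W(0)=0$, we get \eqref{eW} with $J=-I$. Therefore (iii) implies (i) both $\Hn$-a.e.\ and $\om$-a.e.

Finally, the local Fatou theorem \cite[Sec.\,6]{JK} states that a harmonic function in an NTA domain has a nontangential limit at $\om$-a.e.\ point where it is nontangentially bounded. The entries of $\nabla^2u$ are harmonic in $D$, so (iv) implies (iii) $\om$-a.e. This completes the proof of Theorem~\ref{t1}.

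Corollary~\ref{c1} follows from Lemma~\ref{lpot}(a) and Theorem~\ref{t1}, since $\om|_{\Tan D}$ is rectifiable by Lemma~\ref{lcone} and Section~\ref{ssuf}.

\section{Proof of Theorem \ref{t2}}

\subsection{The Beltrami equation}
The facts on quasiconformal maps used here and in Section 5 can be found in \cite{AIM}. Extend $\mu$ to a compactly supported H\"older function on $\Cbb$ with supremum norm less than $1$. By Schauder theory, a quasiconformal map $h$ of $\Cbb$ with this Beltrami coefficient is a $C^1$ diffeomorphism. The map $V=f\circ h^{-1}$ is quasiconformal, and it is holomorphic in $h(D)$.

For large $R_0$, the domains $G=B(0,R_0)\setminus\ov D$ and $h(G)$ are NTA. On $\partial D$, the harmonic measure $\om_G$ has the same null sets as that of $\Cbb\setminus\ov D$. By the local Fatou theorem and Privalov's uniqueness theorem, $f'$ has a nontangential limit $a\ne0$ at $\om_G$-a.e.\ point $x$ considered in (a). Then $DV$ has the nontangential limit $A=a\,Dh(x)^{-1}$ at $h(x)$ from $h(G)$. Write $Ay=a_1y+a_2\ov y$. Since $\mu(x)\ne0$, we have $a_2\ne0$.

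Blow up $h(G)$ and $V$ at $h(x)$ as in Proposition~\ref{pmain}. The rescaled maps are uniformly quasiconformal, fix $0$, and their derivatives tend to the invertible matrix $A$ locally uniformly in $E$. So a subsequence converges to a quasiconformal map $W$ of $\Cbb$. It has polynomial growth, equals $Ay$ in $E$, and is holomorphic outside $\ov E$. Since $W\in W^{1,2}_{loc}$ and $|\partial E|=0$, we have $\ov\partial W=a_2\chi_E$. Thus $\Delta W=4a_2\,\partial\chi_E$, which is \eqref{eW} with $Jy=-2a_2\ov y$.

The diffeomorphism $h$ and its inverse preserve thin sets and tangent points. By Lemma~\ref{lthin}, the image of $\om_G$ under $h$ vanishes on thin sets. Applying Proposition~\ref{pmain} to $h(G)$ and this measure, we obtain (a).

\subsection{The conductivity equation}
The map $\Psi$ is harmonic off $\partial D$. The bounded harmonic matrix $D\Psi$ has a nontangential limit $A(x)$ from $D$ for $\om$-a.e.\ $x$. This limit is invertible because $\Psi$ is bilipschitz. The rescalings of $\Psi$ at $x$ are uniformly Lipschitz. Along a subsequence, they converge to a Lipschitz map $W$ equal to $A(x)y$ in $E$. The gradients converge weak-star and the coefficients converge a.e., so $\operatorname{div}((1+\kappa\chi_E)\nabla W_j)=0$. This is \eqref{eW} with $J=\kappa A$. By Proposition~\ref{pmain}, $\om$ is carried by $\Tan D$, and (b) follows.

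\section{Proof of Theorem \ref{t3}}

We repeatedly replace flat pieces of the boundary by fine combs. A comb raises the dimension, but changes the singular integral by a bounded amount only. Before each comb we insert a cone that compensates for the accumulated change.

\subsection{Increments between two scales}
Let $E$ be measurable and $0<r\le s$. In case (a), put
\[
M_E(x;r,s)=\int_{E\cap\{r<|y-x|<s\}}K(x-y)\,dy .
\]
The values lie in the Euclidean space of traceless symmetric matrices. In case (b), a rotation allows us to assume that $0<k<1$. Let $f_E$ be a quasiconformal map of $\Cbb$ with Beltrami coefficient $k\chi_E$, and put
\[
M_E(x;r,s)=\log\frac{\diam f_E(B(x,r))}{r}-\log\frac{\diam f_E(B(x,s))}{s}\in\mathbb R .
\]
In both cases, $M$ is additive over adjacent intervals of scales and invariant under simultaneous translations and dilations. Call $E$ a laminate if $\chi_E$ depends only on one linear coordinate. For $|v|=1$, let $\mathcal C_v=\{y:y\cdot v>|y|/\sqrt2\}$.

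\begin{lem}\label{lM}
There are $C,c>0$ and $\gamma\in(0,1]$, depending only on $d$ or $k$, such that:
\begin{enumerate}
\item[(M1)] $|M_E(x;r,s)|\le C(1+\log\frac sr)$, and $|M_E(x;r,s)-M_E(y;r,s)|\le C$ for $|x-y|\le2r$;
\item[(M2)] for any two sets $E$ and $E'$,
\[
|M_E(x;r,s)-M_{E'}(x;r,s)|\le C+C\int_r^s\Bigl(\frac{|(E\triangle E')\cap B(x,t)|}{t^d}\Bigr)^\gamma\frac{dt}t;
\]
\item[(M3)] $|M_E(x;r,s)|\le C$ if $E$ is a laminate;
\item[(M4)] for each unit element $b$ of the space of values, there is $v$ such that $\langle M_{\mathcal C_v}(0;r,s),b\rangle\le-c\log\frac sr$.
\end{enumerate}
\end{lem}
\begin{proof}[Proof in case {\rm(a)}]
Properties (M1) and (M2), with $\gamma=1$, follow from $|K(y)|\lesssim|y|^{-d}$ and $|\nabla K(y)|\lesssim|y|^{-d-1}$.

Off the origin, $\partial_d^2\Gamma=-\Delta_{y'}\Gamma$. So every entry of $K$ is a divergence in $y'$, and $K$ has zero integral over each hyperplane $\{y_d=a\}$, $a\ne0$. The integral of $|K|$ over the part of this hyperplane outside $B(0,t)$ is $O(1/t)$. Hence the integral of $K$ over its intersection with $\{r<|y|<s\}$ is $O(1/r)$ for $|a|\le r$, and $O(1/s)$ for $r<|a|<s$. Integration in $a$ gives (M3).

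By symmetry, $M_{\mathcal C_v}(0;r,s)=-c_0(v\otimes v-I/d)\log\frac sr$. Here $c_0>0$, because $(y\cdot v)^2>|y|^2/d$ in $\mathcal C_v$. For (M4), let $v$ be an eigenvector of $b$ with the largest eigenvalue. This eigenvalue is at least $c(d)$, since $b$ is traceless.
\end{proof}

\begin{proof}[Proof in case {\rm(b)}]
Property (M1) follows from quasisymmetry.

For (M2), write $f_E=\varphi\circ f_{E'}$. The map $\varphi$ is uniformly quasiconformal, and $\ov\partial\varphi=0$ a.e.\ outside $S=f_{E'}(E\triangle E')$. Put $w_0=f_{E'}(x)$, $\varrho(t)=\diam f_{E'}(B(x,t))$ and $\mathcal A=\{\varrho(r)<|w-w_0|<\varrho(s)\}$, with modulus $\Mod\mathcal A=\log(\varrho(s)/\varrho(r))$. Quasisymmetry and the length--area inequality \cite[Ch.\,V, \S6]{LeV} give
\[
|M_E-M_{E'}|\le C+|\Mod\varphi(\mathcal A)-\Mod\mathcal A|\le C+C\int_{\mathcal A\cap S}\frac{dw}{|w-w_0|^2},
\]
where $dw$ is area. On the image of $\{t/2<|z-x|<t\}$ we have $|w-w_0|\approx\varrho(t)$. By the area distortion theorem \cite[Ch.\,13]{AIM},
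\[
|S\cap f_{E'}(B(x,t))|\lesssim\varrho(t)^2\bigl(t^{-2}|(E\triangle E')\cap B(x,t)|\bigr)^\gamma .
\]
Summation over dyadic annuli proves (M2).

Let $\chi_E(z)=g'(\operatorname{Re}\ov vz)$ with $|v|=1$ and $g$ Lipschitz. The map $z+a\,g(\operatorname{Re}\ov vz)$, where $a=2k/(v-k\ov v)$, has Beltrami coefficient $k\chi_E$. It is uniformly bilipschitz, because $\operatorname{Re}(1+a\ov v)\ge\frac{1-k}{1+k}$. This proves (M3).

Let $v=1$ or $v=i$. The map $z+k\ov z$ takes $\mathcal C_v$ to a sector of opening $\vartheta$, and stretches both edges by the same factor. Here $\vartheta<\pi/2$ for $v=1$ and $\vartheta>\pi/2$ for $v=i$. After rescaling, glue this sector to $\Cbb\setminus\mathcal C_v$, and flatten the resulting cone by a power map. We obtain a map $f_{\mathcal C_v}$ that is homogeneous of degree $p=2\pi/(3\pi/2+\vartheta)$. So $M_{\mathcal C_v}(0;r,s)=(1-p)\log\frac sr$, and both signs occur. This proves (M4).
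\end{proof}

From now on, we use only Lemma~\ref{lM} and treat both cases together.

\subsection{The building block}
Fix a small $\eta>0$. A number $\rho\in(0,\frac18)$ will be chosen below, depending only on the constants in Lemma~\ref{lM}. For an integer $N$, put $\lambda=N^{-\eta}$ and $\tau=\rho\lambda/N$. We take $N$ so large that
\begin{equation}\label{eN}
\lambda\le\tfrac1{10},\qquad\lambda^{d\gamma}\log(1/\tau)\le1 .
\end{equation}
Let $H=\{x_d>0\}$, $\mathcal L=\{\sin(\pi Nx_1/\rho)>0\}$ and $\mathcal P=\frac\rho N\mathbb Z^d\cap B(0,\rho/4)$. Then $\mathcal P\subset\partial\mathcal L$ and $\#\mathcal P\approx N^d$.

\begin{lem}\label{lblock}
For each unit vector $v$, there is a smooth diffeomorphism $\phi_v$ of $\Rd$ such that:
\begin{enumerate}
\item[(a)] $\phi_v(x)=x$ for $|x|\ge3/4$;
\item[(b)] $\phi_v(H)$ coincides with $\mathcal C_v$ in $\{2\rho<|x|<1/2\}$, and with $\mathcal L$ in $B(0,\rho/2)$;
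\item[(c)] $\phi_v^{-1}$ is a similarity on $B(p,2\tau)$ for each $p\in\mathcal P$.
\end{enumerate}
The derivatives of $\phi_v^{\pm1}$ are bounded uniformly in $v$.
\end{lem}
\begin{proof}
For $t\ge\rho$ and $|\theta|=1$, put $\phi_v(t\theta)=t\psi_t(\theta)$. Here $\psi_t$ is a smooth family of diffeomorphisms of the sphere, equal to the identity for $t$ near $\rho$ and for $t\ge3/4$. It is obtained by shrinking the upper hemisphere to a cap and rotating the cap, so that for $2\rho\le t\le1/2$ the cap spans $\mathcal C_v$.

In $B(0,\rho)$, the map does not depend on $v$. In the $(x_1,x_d)$-plane, take an isotopy supported in the disk of radius $0.6\rho$ that bends the axis into a meander. Choose it so that, at time $1$, the image of the upper half-plane coincides with $\mathcal L$ in the disk of radius $\rho/2$. If $d\ge3$, run it for time $\zeta(x_2,\dots,x_{d-1})$, where the cutoff $\zeta$ equals $1$ up to radius $\rho/2$ and $0$ beyond radius $0.6\rho$. This gives (a) and (b).

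Near $p\in\mathcal P$, the map just constructed differs from an isometry by an orientation preserving germ that fixes $p$ and preserves the half-space given locally by $\mathcal L$. Such a germ is isotopic to the identity among germs of this kind: first deform it to its linear part, then use the connectedness of the corresponding linear group. Cut off the generating vector field, which is tangent to $\partial\mathcal L$. This makes $\phi_v^{-1}$ an isometry on a small ball centered at $p$, without changing $\phi_v(H)$. Finally, compose with a radial diffeomorphism supported in $B(p,3\tau)$ that maps this small ball homothetically onto $B(p,2\tau)$. The balls $B(p,3\tau)$ are disjoint, so (c) follows.
\end{proof}

\subsection{The iteration}
Let $D_0$ be a smooth bounded convex domain that coincides with $H$ in $B(0,2)$. Let $\Phi_0$ be the identity, and let $\ov B(0,1)$ be the only ball of generation $0$.

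Suppose that we have a diffeomorphism $\Phi_m$ and disjoint balls $B=\ov B(x_B,\tau^m)$ of generation $m$, such that $\Phi_m^{-1}$ is a similarity on the doubled ball $2B$ and $\Phi_m^{-1}(x_B)\in\partial H$. Put $D_m=\Phi_m(D_0)$. Let $h_B$ be the positive homothety from $\ov B(0,1)$ onto $\Phi_m^{-1}(B)$. Choose a unit vector $v=v(B)$, and set
\[
\Phi_{m+1}=\Phi_m\circ h_B\circ\phi_v\circ h_B^{-1}\quad\text{on }\Phi_m^{-1}(B),
\]
and $\Phi_{m+1}=\Phi_m$ elsewhere. The children of $B$ are the balls $\Phi_m\circ h_B(\ov B(p,\tau))$, $p\in\mathcal P$. They form generation $m+1$. Let $S_m$ be the union of the balls of generation $m$.

Locally, each $\Phi_m$ is a composition of similarities and at most one map $\phi_v$. Also $|\Phi_{m+1}-\Phi_m|\le2\tau^m$. So $\Phi_m$ converges to a quasiconformal map $\Phi$ of $\Rd$. The domain $D=\Phi(D_0)$ is NTA, and it is a quasidisk if $d=2$. Both $D\triangle D_m$ and $D_{m+1}\triangle D_m$ lie in $S_m$. The Cantor set $\bigcap S_m$ lies in $\partial D$. By the mass distribution principle,
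\[
\dim\partial D\ge\frac{\log\#\mathcal P}{\log(1/\tau)}\to\frac d{1+\eta},\qquad N\to\infty .
\]
This exceeds $d-\ep$ for small $\eta$ and large $N$.

We claim that
\begin{equation}\label{epack}
\int_{\tau^m}^1\Bigl(\frac{|S_m\cap B(x,t)|}{t^d}\Bigr)^\gamma\frac{dt}t\le C
\end{equation}
with $C$ independent of $x$, $m$, $\rho$ and $N$. The balls of generation $l\ge1$, dilated by $1/(2\lambda)$, have disjoint interiors and lie in their parents. Hence the total volume of those that meet $B(x,t)$ is at most $C(\lambda t+\tau^l)^d$. Moreover, for $l\le m$, the set $S_m$ occupies at most the fraction $2^{l-m}$ of each of them. So the part of the integral over $[\tau^l,\tau^{l-1}]$ is at most
\[
C2^{\gamma(l-m)}\bigl(1+\lambda^{d\gamma}\log(1/\tau)\bigr).
\]
Now \eqref{epack} follows from \eqref{eN}.

\subsection{Choice of the cones}
For a ball $B$ of generation $m$, put $a_B=M_{D_m}(x_B;\tau^m,1)$. Write $a_B=|a_B|b$ with $|b|=1$, and let $\mathcal C$ be the cone given by (M4) for $b$. Choose $v(B)$ so that $D_{m+1}$ coincides with $x_B+\mathcal C$ in $\{2\rho\tau^m<|x-x_B|<\tau^m/2\}$.

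Let $B'$ be a child of $B$, so $|x_{B'}-x_B|\le\rho\tau^m/4$. Then
\begin{align*}
M_{D_{m+1}}(x_{B'};\tau^m,1)&=a_B+O(1),\\
M_{D_{m+1}}(x_{B'};\rho\tau^m,\tau^m)&=M_{\mathcal C}(0;\rho,1)+O(1),\\
M_{D_{m+1}}(x_{B'};\tau^{m+1},\rho\tau^m)&=O(1),
\end{align*}
with constants independent of $\rho$ and $N$. The first line follows from (M1), (M2) and \eqref{epack}, and the second from (M1) and (M2). The third follows from (M2) and (M3), because $D_{m+1}$ coincides with a laminate in $B(x_{B'},\rho\tau^m/4)$. Thus $a_{B'}=a_B+\xi$, where
\[
|\xi|\le C_1\bigl(1+\log\tfrac1\rho\bigr),\qquad\langle\xi,b\rangle\le C_1-c\log\tfrac1\rho .
\]
We now fix $\rho$ so that the last expression is at most $-1$. Then $|a_{B'}|^2\le|a_B|^2-2|a_B|+C_2$. By induction, $\sup_B|a_B|<\infty$.

It remains to bound $M_D(x;r,1)$ for all $x\in\Rd$ and $0<r\le1$. The constants may now depend on $N$. Let $m\ge0$ be the least integer such that $\tau^m\le r$ or $\dist(x,S_m)\ge\tau^m$. If $m\ge1$, then $|x-x_B|\le2\tau^{m-1}$ for a ball $B$ of generation $m-1$. By (M1), (M2) and \eqref{epack}, $M_D(x;\tau^{m-1},1)=a_B+O(1)$. Hence, by (M1), $M_D(x;\max\{r,\tau^m\},1)$ is bounded. For $m=0$, this quantity is zero.

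Suppose that $r<\tau^m$. Then $D=D_m$ in $B(x,\tau^m)$. In every ball of radius $\tau^m/4$, the domain $D_m$ coincides with $D_0$ or with a similar copy of some $\phi_v(H)$, of scale at least $\tau^m$. So $D_m$ satisfies the interior and exterior ball conditions with radius $c\tau^m$. On the scales $t<\dist(x,\partial D_m)$, compare $D$ with $\varnothing$ or $\Rd$. On the remaining scales $t\le\tau^m$, compare it with the half-space tangent to $D_m$ at a boundary point nearest to $x$. The symmetric difference has density $O(t/\tau^m)$ in $B(x,t)$. By (M2) and (M3), $M_D(x;r,\tau^m)$ is bounded.

We have shown that $\sup_{x,\,r\le1}|M_D(x;r,1)|<\infty$. In case (a), this is the required bound, since $D$ is bounded. In case (b), normalize $f=f_D$ by $f(z)=z+O(1/z)$ at infinity. Then $\diam f(B(x,1))\approx1$, and so $\diam f(B(x,r))\approx r$ for all $x$ and all $r\le1$. By quasisymmetry, $|f(x)-f(y)|\approx|x-y|$ for $|x-y|\le1$. Thus $f$ and $f^{-1}$ are locally Lipschitz on $\Cbb$ with a uniform constant, and $f$ is bilipschitz. Theorem~\ref{t3} is proved.

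\begin{thebibliography}{99}

\bibitem{AIM} K.~Astala, T.~Iwaniec, and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BJ} C.~J. Bishop and P.~W. Jones, \emph{Harmonic measure, $L^2$ estimates and the Schwarzian derivative}, J. Anal. Math. \textbf{62} (1994), 77--113.

\bibitem{CKS} L.~A. Caffarelli, L.~Karp, and H.~Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. (2) \textbf{151} (2000), 269--292.

\bibitem{CT} V.~Cruz and X.~Tolsa, \emph{Smoothness of the Beurling transform in Lipschitz domains}, J. Funct. Anal. \textbf{262} (2012), 4423--4457.

\bibitem{Da} B.~E.~J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{FTV} I.~Fleschler, X.~Tolsa, and M.~Villa, \emph{Carleson's $\varepsilon^2$ conjecture in higher dimensions}, arXiv:2310.12316.

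\bibitem{JTV} B.~Jaye, X.~Tolsa, and M.~Villa, \emph{A proof of Carleson's $\varepsilon^2$-conjecture}, Ann. of Math. (2) \textbf{194} (2021), 97--161.

\bibitem{JK} D.~S. Jerison and C.~E. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982), 80--147.

\bibitem{KT} C.~E. Kenig and T.~Toro, \emph{Poisson kernel characterization of Reifenberg flat chord arc domains}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 323--401.

\bibitem{Le} J.-C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. (2) \textbf{149} (1999), 831--869.

\bibitem{LeV} O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{LV} Y.~Y. Li and M.~Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. \textbf{153} (2000), 91--151.

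\bibitem{MMMM} J.~J. Mar\'in, J.~M. Martell, D.~Mitrea, and M.~Mitrea, \emph{Characterizations of Lyapunov domains in terms of Riesz transforms and the Plemelj--Privalov theorem}, arXiv:2604.19143.

\bibitem{Mas} A.~Mas, \emph{Variation for singular integrals on Lipschitz graphs: $L^p$ and endpoint estimates}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5759--5781.

\bibitem{MOV} J.~Mateu, J.~Orobitg, and J.~Verdera, \emph{Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings}, J. Math. Pures Appl. (9) \textbf{91} (2009), 402--431.

\bibitem{Mat} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{MP} P.~Mattila and D.~Preiss, \emph{Rectifiable measures in $\mathbb R^n$ and existence of principal values for singular integrals}, J. London Math. Soc. (2) \textbf{52} (1995), 482--496.

\bibitem{Mc} J.~E. McMillan, \emph{Boundary behavior of a conformal mapping}, Acta Math. \textbf{123} (1969), 43--67.

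\bibitem{MMV} D.~Mitrea, M.~Mitrea, and J.~Verdera, \emph{Characterizing regularity of domains via the Riesz transforms on their boundaries}, Anal. PDE \textbf{9} (2016), 955--1018.

\bibitem{PT} M.~Prats and X.~Tolsa, \emph{A $T(P)$ theorem for Sobolev spaces on domains}, J. Funct. Anal. \textbf{268} (2015), 2946--2989.

\bibitem{S} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{T08} X.~Tolsa, \emph{Principal values for Riesz transforms and rectifiability}, J. Funct. Anal. \textbf{254} (2008), 1811--1863.

\bibitem{T13} X.~Tolsa, \emph{Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform}, J. Math. Pures Appl. (9) \textbf{100} (2013), 137--165.

\bibitem{TW} X.~Tolsa and T.~Wang, \emph{Characterization of $C^{1,\alpha}$-domains in terms of Carleson-type $\varepsilon$-coefficients}, arXiv:2610.20207.

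\bibitem{VD} A.~V. Vasin and E.~Doubtsov, \emph{A T(P) theorem for Zygmund spaces on domains}, arXiv preprint, May 2022.

\end{thebibliography}

\end{document}
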